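# Linearly implicit methods beyond strong stability: sharp order, and conservation of mass and energy at every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dujardin and Lacroix-Violet proved that their $s$-stage linearly implicit methods converge with order $s$ under a strong stability assumption. We weaken this assumption and determine exactly which of the resulting methods have order $s+1$. We then answer their question on conservative schemes for nonlinear Schrödinger equations. For every even $p$ and every smooth nonlinearity, we construct a linearly implicit method of order $p$ that conserves both the mass and a relaxation energy exactly. We prove convergence for the PDE itself, with no CFL condition.

## 1. Introduction

### 1.1 Previous results

Dujardin and Lacroix-Violet [1] consider
$$u'=Lu+N(u)u. \tag{1}$$
Let $(a_{ij})$, $(b_i)$ be the coefficients of the collocation method with nodes $0\le c_1<\dots<c_s\le1$. Let $D\in\mathbb R^{s\times s}$ and $\theta\in\mathbb R^s$. Their scheme is
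$$\begin{aligned}
\Gamma_n&=D\Gamma_{n-1}+\theta N(u_n),\\
U_{n,i}&=u_n+h\sum_j a_{ij}(L+\Gamma_{n,j})U_{n,j},\\
u_{n+1}&=u_n+h\sum_i b_i(L+\Gamma_{n,i})U_{n,i}.
\end{aligned}\tag{2}$$
Functions of the vector $c$ are taken componentwise, and $\mathbf 1=(1,\dots,1)^T$. The consistency condition of [1] is
$$\psi(c)=D\psi(c-\mathbf 1)+\theta\psi(0)\quad\text{for all polynomials }\psi\text{ of degree}<s. \tag{3}$$
Put $t_n=nh$, $g(t)=N(u(t))$, $e_n=u_n-u(t_n)$ and $P_n=\Gamma_n-g(t_n+ch)$. The main theorem of [1] concerns ODEs. It states that if (3) holds and $D$ has spectral radius less than $1$ (*strong stability*), then
$$|e_n|\le C(|e_0|+|P_{-1}|+h^s).$$
The sequel [2] proves order $s$ for Schrödinger and heat equations, again under strong stability.

Strong stability excludes the scheme that motivated the construction, Besse's relaxation scheme [3], for which $s=1$, $c_1=1/2$ and $D=-1$. For the cubic nonlinear Schrödinger equation (NLS), that scheme has order two [4] and conserves the mass and a modified energy. The conclusion of [1] asks for a systematic construction of high order linearly implicit methods with such properties. The best results on this question known to me are the following.

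- Linearly implicit methods of arbitrary order can conserve the mass [2, 5] or a modified energy [6].
- High order methods that conserve both require a nonlinear solve. This is either a nonlinear system [7, 8] or a scalar nonlinear equation [9]. Solvability and convergence of the scalar approach for the PDE are analysed in [10], under smallness and nondegeneracy assumptions.
- For higher powers, the conservative relaxation scheme of [4] has a nonlinear first stage and numerically observed order two. The linearly implicit relaxation scheme of [11] has order two, and its energy law is for the cubic case.

### 1.2 New results

The first result sharpens the main theorem of [1] for the same schemes.

**Theorem 1.** Let $L$ be a real square matrix, $N$ a smooth real matrix-valued function on an open set, and $u$ a solution of (1) on a neighbourhood of $[0,T]$. Assume that (3) holds, that $\sup_n\|D^n\|<\infty$, and that $1$ is not an eigenvalue of $D$.

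**(a)** If $h$, $|e_0|$ and $|P_{-1}|$ are below a fixed threshold, then (2) is well defined for $t_n\le T$, and
$$|e_n|\le C(|e_0|+h|P_{-1}|+h^s),\qquad |P_n|\le C(|e_0|+|P_{-1}|+h^s).$$

**(b)** In the bound for $e_n$, the term $h^s$ can be replaced by $h^{s+1}$ for all such problems if and only if the following three conditions hold:

- $s$ is odd;
- every eigenvalue of $D$ has modulus $1$;
- $b^Tc^s=1/(s+1)$.

Thus every strongly stable method has order exactly $s$, and order $s+1$ occurs only among the methods excluded in [1, 2]. Part (a) also gains a factor $h$ on the starting error $P_{-1}$.

Neither hypothesis on $D$ can be dropped. The case $N=0$ shows that the bound on $P_n$ forces $D$ to be power bounded. The choice $s=1$, $D=1$, $\theta=0$ satisfies (3) but never updates $\Gamma_n$.

The second result concerns
$$i\partial_tu=-\Delta u+f(|u|^2)u\quad\text{on }\mathbb R^d\text{ or }\mathbb T^d, \tag{4}$$
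where $f\in C^\infty(\mathbb R;\mathbb R)$ and $f(0)=0$. Let $F'=f$ with $F(0)=0$. For real auxiliary functions $\phi,v$, define the energy and the relaxation energy by
$$E(u)=\int|\nabla u|^2+F(|u|^2),\qquad 
\mathcal E(u,\phi,v)=\int|\nabla u|^2+F(v)+\phi\,(|u|^2-v).$$

**Theorem 2.** Let $p\ge2$ be even, let $\sigma>d/2$ be an integer, and let $u_0\in H^\sigma$. Section 3 constructs a one-step method $\Phi_h$ for $(u_n,\phi_n,v_n)$, started from $(u_0,f(|u_0|^2),|u_0|^2)$, with the following properties.

**(a)** A step consists of explicit pointwise updates and at most $2\cdot3^{p/2}+p-3$ linear solves with operators of the form $1+iah(-\Delta+\phi)$, where the numbers $a$ depend only on $p$. The step is well defined in $H^\sigma$ for every real $h$, and $\Phi_{-h}=\Phi_h^{-1}$.

**(b)** For all $h$ and $n$,
$$\|u_n\|_{L^2}=\|u_0\|_{L^2},\qquad \mathcal E(u_n,\phi_n,v_n)=E(u_0).$$

**(c)** If the solution of (4) with datum $u_0$ lies in $C([0,T];H^{\sigma+2p+2})$, then for $0<h\le h_0$ and $t_n\le T$,
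$$\|u_n-u(t_n)\|_{H^\sigma}\le Ch^p,\qquad |E(u_n)-E(u_0)|\le Ch^{2p}.$$

**(d)** If $f(x)=\lambda x$, then $\phi_n=\lambda v_n$, the quantity $\mathcal E$ is Besse's energy, and
$$E(u_n)=E(u_0)+\tfrac\lambda2\big\|v_n-|u_n|^2\big\|_{L^2}^2 .$$
In particular, for $\lambda<0$ and $d=1$, the norm $\|u_n\|_{H^1}$ is bounded uniformly in $n$ and $h$.

To my knowledge, these are the first methods of arbitrary order for NLS that conserve both the mass and an energy without solving any nonlinear equation. The construction and its convergence proof apply to a general class of equations (1); see Theorem 3.

**Scope.** Theorem 1, like the main theorem of [1], is about ODEs. Theorem 2 is about time discretization. As in [3], the exactly conserved energy is a modified one, whereas [9, 10] conserve $E$ itself. The number of solves grows exponentially with $p$, and I make no claim about efficiency. Parabolic equations are not treated.

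**Sources of ideas.** Theorem 1(b) is an analogue of Dahlquist's first barrier [12], and we use his Möbius transformation. The summation argument in part (a) is in the spirit of Skeel [13]. For Theorem 2 we combine Besse's reflection, a divided difference as in [14], and the triple jump of Yoshida and Suzuki [15, 16]. Reflection of an auxiliary variable also underlies the one-step form of the leapfrog method in [17]. Composing Besse steps directly can be unstable for the PDE (Section 7), so we add a conservative correction that removes the resonances.

## 2. Proof of Theorem 1

### 2.1 Error estimates

Set
$$\epsilon=(I-D)^{-1}\big(c^s-D(c-\mathbf 1)^s\big)\in\mathbb R^s,\qquad \delta=|e_0|+|P_{-1}|+h^s.$$
We first work on steps for which $e_n$ and $P_n$ lie in a fixed small ball.

For small $h$ the stage equations are uniquely solvable. They give $u_{n+1}=K_h(\Gamma_n)u_n$, where
$$K_h(\Gamma)=I+h(L+b^T\Gamma)+h^2\widetilde K(h,\Gamma)$$
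and $\widetilde K$ is smooth. The quantity
$$\tau_n=K_h\big(g(t_n+ch)\big)u(t_n)-u(t_{n+1})$$
is the local error of the collocation method for $w'=(L+g(t))w$. A collocation method has the order of its quadrature rule [18, Theorem II.1.5]. Hence $\tau_n=O(h^{s+1})$, and $\tau_n=O(h^{s+2})$ if $b^Tc^s=1/(s+1)$. Subtracting gives
$$e_{n+1}=e_n+h(b^TP_n)u(t_n)+O(h|e_n|+h^2|P_n|)+\tau_n. \tag{5}$$

Taking $\psi=1$ in (3) gives $\theta=(I-D)\mathbf 1$. By (3) and Taylor's formula,
$$P_n=DP_{n-1}+(I-D)J_n+O(h^{s+1}),$$
where
$$J_n=\mathbf 1\big(N(u_n)-g(t_n)\big)-\epsilon\,h^sg^{(s)}(t_n)/s!.$$
Thus $W_n=P_n-J_n$ satisfies $W_0=O(\delta)$ and
$$W_{n+1}=DW_n-D(J_{n+1}-J_n)+O(h^{s+1}). \tag{6}$$
The function $(t,e)\mapsto N(u(t)+e)-N(u(t))$ is smooth and vanishes at $e=0$. Together with (5), this gives
$$|J_{n+1}-J_n|\le C\big(|e_{n+1}-e_n|+h|e_n|+h^{s+1}\big)\le Ch\big(|e_n|+|W_n|+h^s\big). \tag{7}$$

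The matrix $D$ is nonexpansive for the equivalent norm $|W|_*=\sup_{k\ge0}|D^kW|$. By (5)–(7),
$$|e_{n+1}|+|W_{n+1}|_*\le(1+Ch)\big(|e_n|+|W_n|_*\big)+Ch^{s+1}.$$
Hence $e_n$, $W_n$ and $P_n$ are $O(\delta)$. If $\delta$ is small, induction shows that the errors stay in the small ball for all $t_n\le T$. This proves well-definedness and the bound on $P_n$.

Now (6) and (7) give $(I-D)W_n=W_n-W_{n+1}+O(h\delta)$. Since $I-D$ is invertible, all partial sums $\sum_{k<n}W_k$ are $O(\delta)$. Summation by parts then yields
$$\sum_{k<n}(b^TW_k)u(t_k)=O(\delta).$$
Insert $P_k=W_k+J_k$ in (5) and sum:
$$|e_n|\le|e_0|+Ch\sum_{k<n}|e_k|+Ch\delta+C|b^T\epsilon|h^s+\sum_{k<n}|\tau_k|.$$
Gronwall's lemma proves (a). It also gives the bound with $h^{s+1}$ whenever
$$b^Tc^s=\frac1{s+1}\qquad\text{and}\qquad b^T\epsilon=0. \tag{8}$$

### 2.2 Necessity of (8)

Use exact starting values. For $L=1$ and $N=0$, the scheme is the collocation method applied to $u'=u$. Write $\mathsf a=(a_{ij})$. Order $s+1$ requires $b^T\mathsf a^s\mathbf 1=1/(s+1)!$. Since $\mathsf a^s\mathbf 1=c^s/s!$, this is the first condition in (8).

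Next take $L=0$, $u=(x,y,z)$ and $u(0)=(1,0,0)$. Let $N(u)$ have first column $(0,1,y^s)^T$ and all other entries zero. Then $x_n=1$ and $y_n=t_n$. The $(3,1)$ entries of $P_n$ form the vector $-h^s(I-D^{n+1})\epsilon$. The quadrature is exact in degree $s$ by the first condition, so
$$z_n-z(t_n)=-h^{s+1}\sum_{k<n}b^T(I-D^{k+1})\epsilon=-t_nh^s\,b^T\epsilon+O(h^{s+1}).$$
The second condition is therefore necessary too.

### 2.3 The error constant

Let $\Pi$ be the monic polynomial of degree $s$ with $\Pi(c)=\epsilon$. Under the first condition in (8) we have $b^T\epsilon=\int_0^1\Pi$. Let $\lambda_1,\dots,\lambda_s$ be the eigenvalues of $D$, and put
$$q(\xi)=\prod_{j=1}^s\Big(\frac{1+\lambda_j}2+\frac{1-\lambda_j}2\,\xi\Big),\qquad\text{so that}\qquad q\Big(\frac{z+1}{z-1}\Big)=\frac{\det(zI-D)}{(z-1)^s}.$$

**Lemma 1.** We have $\Pi(1)\ne0$ and
$$\int_0^1\Pi(\tau)\,d\tau=\Pi(1)\int_{-\infty}^\infty\frac{q(\tanh(t/2))}{t^2+\pi^2}\,dt. \tag{9}$$

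*Proof.* Identify a polynomial of degree $<s$ with its values at $c$. Let $\vartheta$ be the polynomial corresponding to $\theta$. Condition (3) says
$$(D\psi)(\tau)=\psi(\tau+1)-\vartheta(\tau)\psi(1). \tag{10}$$
For $\psi(\tau)=(\tau-1)^s-\Pi(\tau)$, the definition of $\epsilon$ gives $D\psi=\tau^s-\Pi(\tau)$. Comparing with (10), we get
$$\Pi(\tau+1)-\Pi(\tau)=\Pi(1)\vartheta(\tau). \tag{11}$$
Since $\Pi$ is not constant, $\Pi(1)\neq0$.

By (10), $D$ is a rank-one perturbation of the shift $\psi\mapsto\psi(\cdot+1)$, whose only eigenvalue is $1$. The determinant formula for rank-one perturbations gives
$$\frac{\det(zI-D)}{(z-1)^s}=1+\sum_{k\ge1}\vartheta(k)z^{-k},\qquad |z|>1.$$
Put $z=e^x$ with $\operatorname{Re}x>0$ and use (11):
$$\Pi(1)\,q\big(\coth\tfrac x2\big)=(e^x-1)\sum_{k\ge1}\Pi(k)e^{-kx}=(e^x-1)\,\Pi(-\partial_x)\frac1{e^x-1}.$$
The first and last expressions are meromorphic, so they agree everywhere. Divide by $x$ and integrate by parts on a small circle around $0$:
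$$\Pi(1)\operatorname*{Res}_{x=0}\frac{q(\coth\frac x2)}x=\operatorname*{Res}_{x=0}\Big[\frac1{e^x-1}\,\Pi(\partial_x)\frac{e^x-1}x\Big]=\int_0^1\Pi .$$
The last equality uses $(e^x-1)/x=\int_0^1e^{x\tau}d\tau$.

In the strip $|\operatorname{Im}x|\le\pi$, the function $q(\coth\frac x2)/x$ has its only pole at $0$, and it tends to zero as $|\operatorname{Re}x|\to\infty$. Move the contour to the lines $x=t\pm i\pi$. On these lines $\coth\frac x2=\tanh\frac t2$, and
$$\frac1{2\pi i}\Big(\frac1{t-i\pi}-\frac1{t+i\pi}\Big)=\frac1{t^2+\pi^2}.$$
This gives (9). ∎

Since $|\lambda_j|\le1$ and $\lambda_j\ne1$, the real polynomial $q$ has degree $s$ and a positive leading coefficient. Its zeros $-(1+\lambda_j)/(1-\lambda_j)$ lie in the closed left half-plane. Hence all its coefficients are nonnegative.

In the integral on the right of (9), odd powers of $\tanh(t/2)$ contribute zero and even powers have positive integrals. So the integral vanishes exactly when $q$ is odd.

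If $q$ is odd, then $s$ is odd and the zeros are symmetric under $\xi\mapsto-\xi$. They must then be purely imaginary, which means $|\lambda_j|=1$ for all $j$. Conversely, a real polynomial of odd degree with purely imaginary zeros is odd. This proves Theorem 1. ∎

**Examples.** By [1], any $s$ distinct numbers different from $1$ that form a set closed under conjugation are the spectrum of a real $D$ satisfying (3) for some real $\theta$. For every odd $s$, Gauss nodes and the roots of $z^s+1$ therefore give order $s+1$. The case $s=1$ is Besse's scheme. For $s=3$ one gets $\vartheta(\tau)=\tau^2+2$ in (10), a three-stage method of order four.

## 3. Construction of the conservative methods

### 3.1 Setting

From now on, a map between Banach spaces is *smooth* if it is $C^\infty$ over $\mathbb R$ and if it and each of its derivatives are bounded on bounded sets.

**(H1)** The operator $L$ is skew-adjoint on a complex Hilbert space $X_0$. Put $X_k=\operatorname{Dom}(L^k)$, with norm $\|(1-L)^ku\|$. The real Banach spaces $Z_0\supset Z_1\supset\cdots$ are continuously embedded. The map $B:Z_k\to\mathcal L(X_k)$ is real-linear and bounded for each $k$. Put $Y_k=X_k\times Z_k$.

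**(H2)** The maps $G:X_k\to Z_k$ and $R:Y_k\to Y_k$ are smooth for each $k$, and $N=B\circ G$. Moreover $R(u,\gamma)=(u,\mathcal R(u,\gamma))$, with
$$R\circ R=\mathrm{id},\qquad \mathcal R(u,G(u))=G(u),\qquad \partial_\gamma\mathcal R(u,G(u))=-I.$$

Differentiating the middle identity gives
$$R'(u,G(u))=\begin{pmatrix}I&0\\2G'(u)&-I\end{pmatrix}. \tag{12}$$

The choice $\mathcal R(u,\gamma)=2G(u)-\gamma$ is always admissible. In particular, the setting covers all ODEs of Theorem 1: absorb $L$ into $N$, cut $N$ off away from the solution, and take $G(u)=N(\operatorname{Re}u)$ and $B=\mathrm{id}$. The choice of $\mathcal R$ for (4) is given in (20).

### 3.2 Frozen steps

Call a rational function *unitary* if it is a finite product of factors
$$\frac{1+\bar az}{1-az}=\frac{1+\bar a/a}{1-az}-\frac{\bar a}a,\qquad \operatorname{Re}a\ne0, \tag{13}$$
where the list of numbers $a$ is invariant under conjugation. Unitary functions form a multiplicative group. They satisfy $\omega(0)=1$, $\omega(z)\omega(-z)=1$, and $|\omega|=1$ on $i\mathbb R$. Define
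$$A_h[\omega](u,\gamma)=\Big(\omega\big(h(L+B(\gamma))\big)u,\ \gamma\Big).$$
Each factor (13) costs one linear solve, and $A_{-h}[\omega]=A_h[\omega]^{-1}$.

By the spectral theorem, $K=(1-ahL)^{-1}$ has norm at most $|a|/|\operatorname{Re}a|$ on every $X_k$. For bounded $\gamma\in Z_k$ and small $|h|$, the solve is therefore given by the convergent series
$$\big(1-ah(L+B(\gamma))\big)^{-1}=\sum_{j\ge0}\big(ahKB(\gamma)\big)^jK\quad\text{in }\mathcal L(X_k). \tag{14}$$

Let $r(z)=(1+z/2)/(1-z/2)$. We write $A_h=A_h[r]$ for the Crank–Nicolson step.

### 3.3 Composition

For even $q\ge2$ define
$$\Psi_h^{[2]}=A_{h/4}\,R\,A_{h/2}\,R\,A_{h/4},\qquad 
\Psi_h^{[q+2]}=\Psi^{[q]}_{\alpha h}\Psi^{[q]}_{\beta h}\Psi^{[q]}_{\alpha h},$$
where $\alpha=(2-2^{1/(q+1)})^{-1}$ and $\beta=1-2\alpha$. These numbers satisfy
$$2\alpha+\beta=1,\qquad 2\alpha^{q+1}+\beta^{q+1}=0. \tag{15}$$

The map $\Psi_h^{[p]}$ is a palindromic word. Its letters are an even number of $R$'s and Crank–Nicolson steps $A_{a_1h},\dots,A_{a_\nu h}$, with $\nu=3^{p/2}$. Its central letter is a Crank–Nicolson step $A_{a_*h}$. Since $\log r(z)=z+O(z^3)$ is odd, (15) gives
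$$\prod_{j=1}^\nu r(a_jz)=e^z+O(z^{p+1}).$$

### 3.4 The correction

Let $\mathcal T$ be the Taylor polynomial of degree $p-1$ of $\tanh(z/2)$. Put
$$\rho=\frac{1+\mathcal T}{1-\mathcal T},\qquad \kappa(z)=\frac{\rho(z)}{\prod_j r(a_jz)}.$$
The polynomial $\mathcal T$ is real and odd. So $1-\mathcal T$ has no zero on $i\mathbb R$, and $\rho$ and $\kappa$ are unitary. Also $\rho(z)=e^z+O(z^{p+1})$, so $\kappa(z)=1+O(z^{p+1})$.

The Taylor coefficients of $\tan$ are nonnegative, so $|\mathcal T(i\mu)|\ge|\mu|/2$ for real $\mu$. This gives the nonresonance bound
$$|\rho(i\mu)-1|=\frac{2|\mathcal T(i\mu)|}{\sqrt{1+|\mathcal T(i\mu)|^2}}\ge\frac{|\mu|}{\sqrt{1+\mu^2/4}}. \tag{16}$$

**Definition.** The method $\Phi_h$ is obtained from $\Psi_h^{[p]}$ by replacing the central letter with $A_h[\kappa]A_{a_*h}$.

The new central letter has at most $(p-1)+(\nu-1)$ factors, because $r(a_*z)$ cancels. A step thus takes at most $2\nu+p-3$ solves. The word is still palindromic, so $\Phi_{-h}\Phi_h=\mathrm{id}$. For example, when $p=2$,
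$$\Phi_h=A_{h/4}\,R\,A_{-h/4}A_hA_{-h/4}\,R\,A_{h/4}.$$

**Theorem 3.** Assume (H1) and (H2). Let $u\in C([0,T];X_{p+1})$ solve (1), and put $y(t)=(u(t),G(u(t)))$. There are $h_0,c_0,C>0$ with the following property. If $0<h\le h_0$ and $\|y_0-y(0)\|_{Y_0}\le c_0h$, then $y_n=\Phi_h^n(y_0)$ is defined for $t_n\le T$, and
$$\|y_n-y(t_n)\|_{Y_0}\le C\big(\|y_0-y(0)\|_{Y_0}+h^p\big).$$

The next two sections prove this theorem.

## 4. Local error

Since $L$ is unbounded, we first justify power series calculations in $h$.

**Lemma 2.** Let $W_h$ be a finite composition of letters $R$ and $A_h[\omega]$. There are maps $W^{(j)}$, smooth from $Y_{k+j}$ to $Y_k$ for every $k$, such that for all $k$ and $q$,
$$W_h(y)=\sum_{j<q}h^jW^{(j)}(y)+O(|h|^q)\quad\text{in }Y_k,$$
uniformly on bounded subsets of $Y_{k+q}$. The $W^{(j)}$ are obtained by formally composing the Taylor series of the letters.

*Proof.* Take $k=0$; the general case only shifts the indices. Say that a family $w(h)$ is *expandable* if there are $w_j\in Y_{q-j}$ with
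$$\Big\|w(h)-\sum_{j<l}h^jw_j\Big\|_{Y_{q-l}}\le C|h|^l\qquad(0\le l\le q). \tag{17}$$
A constant family in $Y_q$ is expandable. We show that every letter preserves this property.

For $R$, apply Taylor's formula at $w_0$ in each space $Y_{q-l}$. The new coefficient of $h^j$ involves only $w_0,\dots,w_j$, so it lies in $Y_{q-j}$.

For $A_h[\omega]$, by (13) it suffices to treat
$$x(h)=\big(1-ah(L+B(\gamma(h)))\big)^{-1}u(h),$$
where $(u(h),\gamma(h))$ is expandable. By (14), $x(h)$ is bounded in $X_q$. This is (17) for $l=0$. Suppose (17) holds for $x$ with some $l<q$, and insert it on the right of
$$x=u+ah\big(L+B(\gamma)\big)x.$$
Since $L:X_{q-l}\to X_{q-l-1}$ is bounded, we obtain (17) for $l+1$, with the formal coefficients
$$x_j=u_j+aLx_{j-1}+a\sum_{i<j}B(\gamma_i)x_{j-1-i}\in X_{q-j},\qquad x_{-1}=0.$$

In both cases the new bounds depend only on the old ones, and the new coefficients depend smoothly on the old ones. ∎

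**Lemma 3.** Under the assumptions of Theorem 3, for small $h>0$ and $0\le t\le T-h$,
$$\|\Phi_h(y(t))-y(t+h)\|_{Y_0}\le Ch^{p+1}.$$

*Proof.* **Step 1: the vector field.** Let $\Xi(u,\gamma)=((L+B(\gamma))u,0)$. Since $R$ is an involution, the series of $\Psi_h^{[2]}$ begins with $\mathrm{id}+hV$, where
$$V(w)=\tfrac12\Xi(w)+\tfrac12R'(Rw)\,\Xi(Rw).$$
By (12),
$$V(u,G(u))=(\dot u,G'(u)\dot u),\qquad \dot u=Lu+N(u)u.$$
Hence $y\in C^1([0,T];Y_p)$ solves $y'=V(y)$.

Define $V_0=\mathrm{id}$ and $V_{j+1}=V_j'V$. Each $V_j:Y_{k+j}\to Y_k$ is smooth. The chain rule gives $y\in C^{p+1}([0,T];Y_0)$ and $y^{(j)}=V_j(y)$ for $j\le p+1$.

**Step 2: formal order.** Let $Y_\infty=\bigcap_kY_k$. Let $\mathcal F$ be the space of real functions on $Y_\infty$ that are restrictions of a smooth function on some $Y_k$. For a word $W_h$ and $\psi\in\mathcal F$, Lemma 2 and Taylor's formula expand $\psi\circ W_h$ in powers of $h$, with coefficients in $\mathcal F$. These coefficients involve only derivatives at points of $Y_\infty$ in directions of $Y_\infty$, so they do not depend on the extension of $\psi$.

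This defines a formal series $W^*(h)\in\operatorname{End}(\mathcal F)[[h]]$. Composition of words corresponds to multiplication of series in reverse order. Write $\partial_V\psi=\psi'V$.

Since $\Psi^{[q]}_{-h}\Psi_h^{[q]}=\mathrm{id}$, the formal logarithm of $\Psi^{[q]*}(h)$ is odd in $h$. We claim that
$$\log\Psi^{[q]*}(h)=h\partial_V+h^{q+1}\Lambda_q+O(h^{q+3})$$
for some $\Lambda_q\in\operatorname{End}(\mathcal F)$. For $q=2$ this follows from Step 1 and oddness. If it holds for $q$, the Baker–Campbell–Hausdorff formula gives
$$\log\Psi^{[q+2]*}(h)=(2\alpha+\beta)h\partial_V+(2\alpha^{q+1}+\beta^{q+1})h^{q+1}\Lambda_q+O(h^{q+2}).$$
By (15) and oddness, this equals $h\partial_V+O(h^{q+3})$. The claim follows by induction.

Thus $\Psi^{[p]*}(h)=\exp(h\partial_V)+O(h^{p+1})$. The series of $A_h[\kappa]$ is $\mathrm{id}+O(h^{p+1})$, so the same holds for $\Phi^*(h)$. Testing with bounded real-linear functionals on $Y_0$ gives
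$$\Phi^{(j)}=V_j/j!\quad\text{on }Y_\infty,\qquad 0\le j\le p.$$

**Step 3: conclusion.** The space $\bigcap_kX_k$ is dense in $X_{p+1}$, and $G$ maps it into $\bigcap_kZ_k$. By continuity, the last identities hold at $(u,G(u))$ for every $u\in X_{p+1}$. Now compare Lemma 2, with $q=p+1$, to the Taylor expansion of $y(t+h)$ from Step 1. ∎

## 5. Stability and proof of Theorem 3

Merging adjacent frozen steps, write
$$\Phi_h=A_h[\omega_m]\,R\,A_h[\omega_{m-1}]\cdots R\,A_h[\omega_0].$$
Here $m$ is even, and $\omega_0\cdots\omega_m=\rho$ by construction.

**Step 1: linearization.** By (13) and (14),
$$A_h[\omega](u,\gamma)=(\omega(hL)u,\gamma)+h\,\Theta_h(u,\gamma), \tag{18}$$
where $\Theta_h$ and its first two derivatives are bounded on bounded subsets of $Y_0$, uniformly for small $h$. Consequently $\Phi_h''$ is bounded on such sets, uniformly for small $h$.

Since $|\omega(i\mu)-1|\le C|\mu|$ and $u(t)$ is bounded in $X_1$, each frozen step moves $y(t_n)$ by $O(h)$ in $Y_0$. The map $R$ fixes $y(t_n)$, and all letters are uniformly Lipschitz on bounded sets. So every intermediate state in the evaluation of $\Phi_h(y(t_n))$ is $y(t_n)+O(h)$.

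Put $G_n'=G'(u(t_n))$. The chain rule, (12) and (18) give, in operator norm on $Y_0$,
$$\Phi_h'(y(t_n))=M_n+O(h),\qquad 
M_n=\begin{pmatrix}\rho(hL)&0\\G_n'S(hL)&I\end{pmatrix}, \tag{19}$$
where
$$S=2\sum_{j=0}^{m-1}(-1)^{j+1}\omega_0\cdots\omega_j.$$
The off-diagonal block is not small in operator norm when $L$ is unbounded.

**Step 2: an adapted norm.** Since $m$ is even, $S(0)=0$. Hence $|S(i\mu)|\le C\min(1,|\mu|)$. By (16), the rational function
$$Q=\frac S{\rho-1}$$
is bounded on $i\mathbb R$, with a removable singularity at $0$. So $Q(hL)$ is bounded on $X_0$ uniformly in $h$. Define
$$\|(e,\eta)\|_n=\|e\|_{X_0}+\|\eta-G_n'Q(hL)e\|_{Z_0}.$$
These norms are equivalent to the norm of $Y_0$, uniformly in $n$ and $h$. Since $\|G_{n+1}'-G_n'\|\le Ch$, they satisfy
$$\|\cdot\|_{n+1}\le(1+Ch)\|\cdot\|_n.$$
The operator $\rho(hL)$ is unitary, and $S-Q\rho=-Q$. Therefore $M_n$ is an isometry for $\|\cdot\|_n$.

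**Step 3: error recursion.** Let $\varepsilon_n=\|y_n-y(t_n)\|_n$. As long as $\varepsilon_n\le1$, Taylor's formula, (19) and Lemma 3 give
$$\varepsilon_{n+1}\le(1+Ch)\varepsilon_n+C\varepsilon_n^2+Ch^{p+1}.$$
Suppose $\varepsilon_k\le h$ for all $k\le n$. Then the quadratic terms can be absorbed in the linear ones, and Gronwall's lemma gives
$$\varepsilon_{n+1}\le C_1(\varepsilon_0+h^p),$$
with $C_1$ independent of $n$ and $h$. Since $p\ge2$, the right side is at most $h$ when $c_0$ and $h_0$ are small. Induction proves Theorem 3. ∎

## 6. Proof of Theorem 2

Take $L=i\Delta$ and $X_k=H^{\sigma+2k}$. Let $Z_k$ consist of the pairs $\gamma=(\phi,v)$ of real functions in $H^{\sigma+2k}$. Put
$$B(\phi,v)u=-i\phi u,\qquad G(u)=\big(f(|u|^2),|u|^2\big).$$
Define $\mathcal R(u,\phi,v)=(\phi^+,v^+)$ pointwise by
$$v^+=2|u|^2-v,\qquad \phi^+=\int_{-1}^1f\big(|u|^2+\tau(v-|u|^2)\big)\,d\tau-\phi. \tag{20}$$
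This update is explicit. The integral equals $2\frac{F(v)-F(v^+)}{v-v^+}$ where $v\ne v^+$, and $2f(v)$ elsewhere.

For integers $k>d/2$, the space $H^k$ is an algebra, and composition with a $C^\infty$ function vanishing at the origin is a smooth map on $H^k$. This gives (H1) and the smoothness in (H2).

The integral in (20) is an even function of $v-|u|^2$, and the update reverses the sign of $v-|u|^2$. So $R$ is an involution. At $v=|u|^2$, the integral equals $2f(|u|^2)$ and its $v$-derivative vanishes. This gives the other two identities in (H2).

**(a)** For real $\phi\in H^\sigma\subset L^\infty$, the operator $\mathcal H=-\Delta+\phi$ is self-adjoint on $L^2$ with domain $H^2$. Since $\operatorname{Re}a\ne0$, the operator $1+iah\mathcal H$ is invertible for every real $h$.

Let $h\neq0$ and $(1+iah\mathcal H)w=u\in H^\sigma$. Then
$$-\Delta w=\frac{u-w}{iah}-\phi w.$$
Multiplication by $\phi$ preserves $H^k$ for $0\le k\le\sigma$, so repeated elliptic regularity gives $w\in H^\sigma$. Thus every letter is defined on all of $Y_0$. The number of solves and the symmetry were established in Section 3.4.

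**(b)** A frozen step applies $\omega(-ih\mathcal H)$ to $u$. This operator is unitary on $L^2$ and is a function of $\mathcal H$. It therefore preserves $\|u\|_{L^2}$ and the quadratic form $\int|\nabla u|^2+\phi|u|^2$. Since $\phi$ and $v$ are unchanged, it preserves $\mathcal E$.

The map $R$ leaves $u$ unchanged. It changes the integrand of $\mathcal E$ by
$$F(v^+)-F(v)+(\phi^++\phi)(v-|u|^2),$$
which is zero by (20). Finally, $\mathcal E(u_0,G(u_0))=E(u_0)$.

**(c)** Theorem 3 gives the first estimate. It also gives $\|(\phi_n,v_n)-G(u_n)\|_{Z_0}\le Ch^p$ and uniform $L^\infty$ bounds. Write $\varrho_n=|u_n|^2$. By (b),
$$E(u_0)-E(u_n)=\int\Big[F(v_n)-F(\varrho_n)-f(\varrho_n)(v_n-\varrho_n)\Big]-\int\big(\phi_n-f(\varrho_n)\big)(v_n-\varrho_n).$$
Both integrals are bounded in modulus by $C\|(\phi_n,v_n)-G(u_n)\|_{L^2}^2\le Ch^{2p}$.

**(d)** For $f(x)=\lambda x$, (20) gives $\phi^+=2\lambda|u|^2-\phi$. So the relation $\phi=\lambda v$ is preserved, and
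$$\mathcal E=\int|\nabla u|^2+\lambda v|u|^2-\tfrac\lambda2v^2=E(u)-\tfrac\lambda2\big\|v-|u|^2\big\|_{L^2}^2.$$
This is Besse's energy, and the stated identity follows from (b).

If $\lambda<0$, then $E(u_n)\le E(u_0)$. In dimension one, $\|u\|_{L^4}^4\le C\|u\|_{L^2}^3\|u\|_{H^1}$. Together with mass conservation, this gives $\|u_n\|_{H^1}^2\le C+C\|u_n\|_{H^1}$, with $C$ independent of $n$ and $h$. ∎

## 7. The correction cannot be omitted in general

The uncorrected maps $\Psi_h^{[p]}$ are also conservative, and Lemma 3 holds for them. Nevertheless, stability already fails for $p=2$.

Consider the defocusing cubic equation in a rotating frame,
$$iu_t=-u_{xx}+(|u|^2-1)u\quad\text{on }\mathbb R/2\pi\mathbb Z.$$
Take $G(u)=|u|^2-1$, $B(\phi)u=-i\phi u$ and $\mathcal R(u,\phi)=2G(u)-\phi$. Then (H1) and (H2) hold, and every letter fixes $(u,\phi)=(1,0)$.

**Proposition 4.** Let $h=8\sqrt2/k^2$, with $k$ a large integer. The linearization of $\Psi_h^{[2]}$ at $(1,0)$ has an eigenvalue $1+\frac{16}{3k}+O(k^{-2})$. Its powers up to a fixed time $T>0$ therefore grow at least like $\exp(cT/\sqrt h)$ for some $c>0$.

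*Proof.* Consider perturbations $(\xi\cos kx,\eta\cos kx)$ with $\xi\in\mathbb C$ and $\eta\in\mathbb R$. The linearized letters act by
$$A_{ah}:\ \xi\mapsto r(-iahk^2)\,\xi+\frac{r(-iahk^2)-1}{k^2}\,\eta,\qquad\quad R:\ \eta\mapsto4\operatorname{Re}\xi-\eta.$$
For $hk^2=8\sqrt2$, the three multipliers $r(-iahk^2)$ are $\zeta,\bar\zeta^2,\zeta$, where $\zeta=(-1-2\sqrt2\,i)/3$. Their product is $1$. Composing the five letters gives
$$\begin{aligned}
\xi^+&=\xi+2(\zeta-\bar\zeta)k^{-2}\eta+O(k^{-2}|\xi|+k^{-4}|\eta|),\\
\eta^+&=\eta+4\operatorname{Re}\big((\bar\zeta-\zeta)\xi\big)+O\big(k^{-2}(|\xi|+|\eta|)\big).
\end{aligned}$$
In the coordinates $(\operatorname{Re}\xi,\operatorname{Im}\xi,\eta/k)$, this is the matrix
$$I-\frac{8\sqrt2}{3k}\begin{pmatrix}0&0&0\\0&0&1\\0&2&0\end{pmatrix}+O(k^{-2}).$$
The displayed integer matrix has the simple eigenvalues $0$ and $\pm\sqrt2$. Perturbing the eigenvalue $-\sqrt2$ gives the claim. ∎

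The bound (16) excludes resonances of this kind at every frequency.
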